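# A Non-Perturbative Topological Field Theory of Generalized Complex Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the instanton-corrected ring of observables for generalized complex structures that come from holomorphic Dirac structures on projective manifolds, assuming that the Dirac structure is integrable near its instantons. The type may jump. For generalized Calabi–Yau targets the ring is a Frobenius algebra, so it defines a two dimensional topological quantum field theory. The $A$ model, with all its Gromov–Witten corrections, and the $B$ model are exact special cases. We compute the corrections in examples with type change.

## 1 Introduction

In [1], Zucchini wrote a Batalin–Vilkovisky action whose master equation encodes a generalized complex structure. Ikeda and Tokunaga [2] obtained a second action by reduction from three dimensions. Their action reaches the $B$ model in a scaling limit, but its symplectic limit is not the $A$ model. Further actions appear in [3, 4]. These constructions are classical, and [2] closes by asking how they relate to the twisted $N=(2,2)$ sigma model.

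For the twisted model, Kapustin and Li [5, 6] identified the observables with a Lie algebroid cohomology and wrote down instanton equations; see also [7]. They proposed that instantons deform the ring of observables. As far as we know, this ring has not been constructed beyond the $A$ and $B$ models. There are two difficulties. The instanton equations are overdetermined, so their moduli space has no evident virtual class. Also, the observables are not differential forms on the target, so there is no evident way to multiply their values at different points of a curve.

In this paper we resolve both difficulties for a class of projective targets. The result is a single quantum theory that contains the $A$ and $B$ models without any limit. We show that the Dirac structure gives a cosection of the obstruction sheaf near the instantons, and that this cosection vanishes exactly on them. We then transport observables along an instanton by its holonomy in a Lie groupoid.

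The cosection extends the construction of Lee–Parker and Kiem–Li [8, 9] for a global holomorphic two-form. For a fibration, our product is a version with coefficients of vertical quantum cohomology [12]. Curves in log symplectic manifolds are studied in [13], and stable maps compatible with a foliation in [14]. Neither work treats this ring.

Section 2 describes the targets and states the result. Section 3 constructs the virtual classes, and section 4 the field theory. Section 5 treats the two standard reductions and examples with type change. Section 6 discusses what remains open. Appendix A relates our targets to generalized Kähler geometry, and appendix B lists the intersection theory that we use.

## 2 Targets, Observables and Instantons

### 2.1 Targets and observables

Let $X$ be a connected complex projective manifold of dimension $n$, with holomorphic tangent bundle $T$. A *holomorphic Dirac structure* is a maximal isotropic holomorphic subbundle $\mathcal A\subset T\oplus T^*$ closed under the Courant bracket. Write $\rho:\mathcal A\to T$ and $\mu:\mathcal A\to T^*$ for the projections. Then $\mathcal A$ is a Lie algebroid with anchor $\rho$. Isotropy says that
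$$\varpi(a,a')=\langle\mu a,\rho a'\rangle$$
is skew.

We consider generalized complex structures, possibly twisted, whose $i$-eigenbundle is
$$L=e^{F}\,(T^{0,1}\oplus\mathcal A) \tag{1}$$
for a smooth complex two-form $F$. By appendix A, every $\mathcal A$ occurs, with $F=i\omega$ for a Kähler form $\omega$. Every generalized Kähler manifold whose complex structure $J_+$ is projective also gives structures of this form.

The type at a point is the corank of $\rho$. The case $\mathcal A=T$ is symplectic, and $\mathcal A=T^*$ is complex. We call $\mathcal A$ *generalized Calabi–Yau* if it is the annihilator of a nowhere vanishing closed holomorphic pure spinor.

Let $\mathcal P=(\wedge^\bullet\mathcal A^*,d_{\mathcal A})$ be the complex of sheaves of holomorphic Lie algebroid forms. Its Dolbeault resolution is the complex of $L$. So the space of observables of [6] is
$$\mathcal H=H^\bullet(L)=\mathbb H^\bullet(X,\mathcal P).$$
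It is finite dimensional. We write its classical product as $ab$.

### 2.2 Instantons

Let $\mathcal M_{I,\beta}$ be the stack of genus zero stable maps $f:C\to X$ of class $\beta$, with markings $x_i$, $i\in I$. Let $e_i$ be the evaluation maps. We call $f$ an *instanton* if
$$df(T_yC)\subset\mathcal A\cap T \tag{2}$$
at every smooth point $y$ of $C$. Appendix A shows that these are the Kapustin–Li equations for the Kähler metric.

Condition (2) says that a section of a vector bundle on the universal curve vanishes on a whole fibre. The universal curve is flat, so instantons form a closed, hence compact, locus $\mathcal N_{I,\beta}\subset\mathcal M_{I,\beta}$.

We make one assumption.

**(Int)** *The Lie algebroid $\mathcal A$ is integrable on an open set $W\subset X$, in the classical topology, that contains all nonconstant genus zero instantons.*

Real and holomorphic integrability are equivalent [17]. The assumption holds in each of the following cases.

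- $\mathcal A$ is the graph of a holomorphic Poisson structure. Then $\mathcal A\cap T=0$, and we take $W=\emptyset$.
- The structure is symplectic on a dense open set. Then $\rho$ is generically injective, and Debord's theorem [19] integrates $\mathcal A$ on $X$.
- $\mathcal A$ is the sum of a regular holomorphic foliation and its conormal bundle. It is integrated by the monodromy groupoid acting on the conormal bundle.

Integrability on $X$ is also preserved by products, holomorphic $b$-transformations and transversal pull-backs.

### 2.3 The result

Let $\Lambda$ be the ring of formal series in symbols $q^\beta$, with $\beta$ effective and $\deg q^\beta=2c_1(X)\cdot\beta$.

**Theorem.** *Assume (Int). The virtual count of instantons defines a product on $\mathcal H\otimes\Lambda$,*
$$a\star b=ab+\sum_{\beta\neq0}q^\beta m_\beta(a,b),$$
*with the following properties.*

1. *It is graded commutative and associative, with unit $1$.*
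2. *If $\mathcal A$ is generalized Calabi–Yau, it is a Frobenius algebra over $\Lambda$.*
3. *If $\mathcal A$ is integrable on $X$, it is unchanged by holomorphic $b$-transformations.*
4. *For $\mathcal A=T$ it is the small quantum cohomology of $X$. For $\mathcal A=T^*$ it is the ring of the $B$ model.*

Parts 1–3 are proved in section 4, and part 4 in section 5.

## 3 Virtual Classes from Dirac Structures

Let $\mathcal G\rightrightarrows W$ be the source-simply connected holomorphic groupoid of $\mathcal A|_W$, with source $s$ and target $t$. It need not be Hausdorff. Translations give
$$\ker ds\cong t^*\mathcal A,\qquad \ker dt\cong s^*\mathcal A,$$
and $dt=\rho$ on $\ker ds$.

### 3.1 Holonomy

Let $f$ be a nonconstant instanton. On each component $\mathbb P^1$, condition (2) makes $df$ a holomorphic map $T\mathbb P^1\to\mathcal A$. This is a Lie algebroid morphism, because its curvature is a form of type $(2,0)$ on a curve. It integrates, since $\mathbb P^1$ is simply connected. Multiplying along the tree of components gives
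$$h:C\times C\to\mathcal G,\qquad h(z,y)\,h(y,w)=h(z,w),$$
where $h(z,y)$ goes from $f(y)$ to $f(z)$ and is holomorphic in $z$. It is computed by integrating the $\mathcal A$-path $df(\dot\gamma)$ along any path $\gamma$ from $y$ to $z$.

The holonomy between two markings is continuous on $\mathcal N_{I,\beta}$. To see this, choose the paths in a local family as follows. Away from the necks $uv=\varepsilon$, let them vary smoothly. In a neck, follow the positive real $u$ and $v$ axes down to the circle $|u|=|v|=|\varepsilon|^{1/2}$, and join them by an arc of that circle. The arc has length $O(|\varepsilon|^{1/2})$. So the $\mathcal A$-paths converge in $L^1$ when the curves converge, and their holonomies converge too.

### 3.2 The cosection

Let $\pi$ be the universal curve and $K_\pi$ its dualizing sheaf. Assume $0\in I$.

**Lemma 1.** *On a Zariski open neighbourhood $U$ of $\mathcal N_{I,\beta}$ there is a section $\eta$ of $K_\pi\otimes f^*\mathcal A$ with $\rho\eta=df$. It is unique, also after any base change. Pairing with $\alpha=\mu\eta$ gives a map*
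$$\sigma:R^1\pi_*f^*T\longrightarrow R^1\pi_*K_\pi=\mathcal O_U .$$
*This map descends to the obstruction sheaf of $U$, and it vanishes exactly on $\mathcal N_{I,\beta}$.*

*Proof.* For $\beta=0$ take $\eta=0$. Otherwise let $f$ be an instanton, put $x=f(x_0)$, and let $\Phi=h(\cdot,x_0):C\to s^{-1}(x)$.

*Step 1: a lift with a possible pole.* The maps $ds$ and $dt$ give exact sequences
$$0\to f^*\mathcal A\to\Phi^*T\mathcal G\to T_x\otimes\mathcal O_C\to0,$$
$$0\to\mathcal A_x\otimes\mathcal O_C\to\Phi^*T\mathcal G\to f^*T\to0 .$$
The composite $f^*\mathcal A\to f^*T$ is $\rho$. In genus zero the line bundle $K_C(x_0)$ has no cohomology. Tensoring both sequences with it shows that
$$\rho:R\Gamma\big(K_C(x_0)\otimes f^*\mathcal A\big)\to R\Gamma\big(K_C(x_0)\otimes f^*T\big)$$
is an isomorphism. This is an open condition on $f$. On the open set where it holds, there is a unique section $\eta$ of $K_\pi(x_0)\otimes f^*\mathcal A$ with $\rho\eta=df$. Existence and uniqueness commute with base change.

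*Step 2: there is no pole.* Let $f_R:C_R\to X$ be a pointed deformation of $f$ over an Artin local ring $R$. We claim that $\Phi$ extends to $\Phi_R:C_R\to\mathcal G$, with $t\Phi_R=f_R$ and with $\Phi_R(x_0)$ a unit.

Argue by induction over small extensions of $R$. The map $t$ is a submersion, so local extensions exist. They form a torsor under $\mathcal A_x\otimes\mathcal O_C(-x_0)$, which has $H^1=0$. This proves the claim.

Since $H^0(C_R,\mathcal O)=R$, the map $s\Phi_R$ is constant along $C_R$. So the differential of $\Phi_R$ factors through a map
$$\lambda:f_R^*\mathcal A^*\to\Omega_{C_R/R},\qquad \lambda\circ\rho^*=f_R^* .$$
Composing with $\Omega_{C_R/R}\to K_{C_R/R}$ gives a lift of $df_R$ without pole. By uniqueness this lift is $\eta$. So the residue of $\eta$ vanishes on every infinitesimal neighbourhood of every instanton. By Krull's theorem it vanishes on a Zariski neighbourhood of $\mathcal N_{I,\beta}$.

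*Step 3: descent.* The obstruction sheaf is the cokernel of
$$\mathcal Ext^1_\pi\big(\Omega_\pi(\textstyle\sum x_i),\mathcal O\big)\to R^1\pi_*f^*T .$$
So it suffices to show that the composite
$$K_\pi^{-1}\xrightarrow{\ \alpha\ }f^*T^*\to\Omega_\pi$$
is zero. As in Step 2, we may check this over $R$.

A local generator $D$ of $K_\pi^{-1}$ is a vertical vector field. The composite sends it to $\iota_D\big((\wedge^2\lambda)\varpi\big)$. The sheaf $\wedge^2\Omega_\pi$ vanishes at smooth points. At a node $uv=\varepsilon$ it is generated by $du\wedge dv$. There $D=u\partial_u-v\partial_v$, and
$$\iota_D(du\wedge dv)=u\,dv+v\,du=0\quad\text{in }\Omega_\pi .$$

*Step 4: zeros.* By Serre duality, $\sigma$ vanishes at $f$ exactly when $\alpha=0$ on $C$. If $\alpha=0$, then $df=\eta$ lies in $\mathcal A$, so $f$ is an instanton. Conversely, for an instanton $df$ is itself a lift, so $\eta=df$ and $\alpha=0$. ∎

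By (V1) of appendix B, we obtain a class
$$[\mathcal N_{I,\beta}]\in H_{2d}(\mathcal N_{I,\beta},\mathbb Q),\qquad d=n+c_1(X)\cdot\beta+|I|-3 .$$
By uniqueness of $\eta$, it does not depend on $U$ and is invariant under permutations of the markings.

### 3.3 Forgetting and splitting

**Lemma 2.** *(a) For $\beta\ne0$, the push-forward of $[\mathcal N_{\{0,1,2\},\beta}]$ to $\mathcal N_{\{0,1\},\beta}$ is zero.*

*(b) Let $p:\mathcal N_{\{0,1,2,3\},\beta}\to\overline M_{0,4}$ be the stabilization, $\mathrm{gl}$ the gluing map, and $\Delta$ the diagonal of $X$. Then*
$$p^*[\mathrm{pt}]\cap[\mathcal N_{\{0,1,2,3\},\beta}]=\sum_{\beta_1+\beta_2=\beta}\mathrm{gl}_*\,\Delta^!\big([\mathcal N_{\{1,2,\bullet\},\beta_1}]\times[\mathcal N_{\{\bullet,3,0\},\beta_2}]\big). \tag{3}$$

*Proof.* The obstruction theories are compatible with forgetting and gluing [11]. We must check that the cosections are compatible too.

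(a) The pull-back of $\eta$ under contraction of a component is again a lift of $df$. By uniqueness, the cosection upstairs is pulled back. By (V2), the class upstairs is the flat pull-back along the universal curve. Its push-forward vanishes because the fibres have positive dimension.

(b) Work over the smooth stack of prestable curves whose components carry degrees [22]. The preimage of the boundary point $(12|30)$ is a sum of smooth divisors $\mathfrak D_{\beta_1,\beta_2}$. Each has multiplicity one, since the local equation of the preimage is the product of the smoothing parameters of the separating nodes.

The base change of $\mathcal M_{\{0,1,2,3\},\beta}$ to $\mathfrak D_{\beta_1,\beta_2}$ is
$$\mathcal M_{\{1,2,\bullet\},\beta_1}\times_X\mathcal M_{\{\bullet,3,0\},\beta_2}.$$
Its instantons are the pairs of instantons. Near them, the two lifts $\eta_1,\eta_2$ combine under $K_{C_1}\oplus K_{C_2}\to K_C$ into a lift on the glued curve. By uniqueness this lift is $\eta$.

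So the fibre product receives the same cosection from $\mathcal M_{\{0,1,2,3\},\beta}$ as from $\sigma_1+\sigma_2$ on the product. Compute its localized class in two ways by (V2): once through the divisor, and once through $\Delta$ using (V3). Summing over the divisors gives (3). ∎

## 4 2D Quantum Field Theory of Generalized Complex Geometry

### 4.1 Transport of observables

For a finite set $I$, put
$$\mathcal G_I=\{(g_{ij})_{i,j\in I}:\ g_{ij}\in\mathcal G,\ g_{ij}g_{jk}=g_{ik}\}.$$
This is a complex manifold of dimension $n|I|$. It has submersions $v_i=t(g_{ii})$ to $W$.

One copy of $\mathcal G$ acts at each vertex, by $g_{ij}\mapsto k_ig_{ij}k_j^{-1}$. The Lie algebroid of this action is
$$\mathcal A_I=\bigoplus_{i\in I}v_i^*\mathcal A .$$
Its anchor identifies the summands with $j\ne i$ with $\ker dv_i$. Therefore $\mathcal A_I$ is the Lie algebroid pull-back of $\mathcal A$ along $v_i$, *for every $i$ at once*.

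Locally, such a pull-back is the product of $\mathcal A$ with the tangent bundle of a polydisc. By the Poincaré lemma,
$$v_i^{-1}\mathcal P\to(\wedge^\bullet\mathcal A_I^*,d)$$
is a quasi-isomorphism of sheaves of differential graded algebras.

The holonomies $h(x_i,x_j)$ give a continuous map $\mathcal N_{I,\beta}\to\mathcal G_I$. It factors through the coarse moduli space, on which we take all sheaves. Let $\mathcal P_I$ be the pull-back of $\wedge^\bullet\mathcal A_I^*$. We obtain multiplicative quasi-isomorphisms
$$\kappa_i:e_i^{-1}\mathcal P\longrightarrow\mathcal P_I\qquad(i\in I). \tag{4}$$

These maps have three properties.

- They are compatible with forgetting markings. Indeed $\mathcal G_I\to\mathcal G_J$, for $J\subset I$, is covered by the projection $\mathcal A_I\to\mathcal A_J$.
- Where all holonomies are units, they agree in the derived category. Indeed, restriction to the diagonal $\mathcal A\subset\mathcal A_I$ over the units is a common left inverse.
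- They do not change when $W$ shrinks, because the smaller groupoid maps to the larger one by a local isomorphism.

For $a\in\mathcal H$, write $a_i=\kappa_i\,e_i^*a\in\mathbb H^\bullet(\mathcal N_{I,\beta},\mathcal P_I)$.

### 4.2 The product

Appendix B attaches to a homology class $z$ a Gysin map $e^z_!$ with coefficients in any bounded complex of sheaves. For $I=\{0,1,2\}$ and $z=[\mathcal N_{I,\beta}]$, we define
$$m_\beta(a,b)=(e_0)^{z}_!\ \kappa_0^{-1}(a_1b_2). \tag{5}$$
It lowers degrees by $2c_1(X)\cdot\beta$. For $\beta=0$ we have $\mathcal N_{I,0}=X$ and trivial holonomy, and (5) reads $m_0(a,b)=ab$.

**Commutativity** follows by exchanging the markings $1$ and $2$.

**Unit.** For $\beta\neq0$, the class $\kappa_0^{-1}(a_1)$ is pulled back from $\mathcal N_{\{0,1\},\beta}$. So $m_\beta(a,1)=0$ by (G2) and Lemma 2(a).

**Associativity.** Let
$$Z=\mathcal N_{\{1,2,\bullet\},\beta_1}\times_X\mathcal N_{\{\bullet,3,0\},\beta_2},$$
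with projections $r_1,r_2$. Let $z_1,z_2$ be the virtual classes of the factors. The holonomy of the glued curve maps $Z$ to $\mathcal G_K$, where $K=\{0,1,2,3,\bullet\}$. The coefficient complexes of both factors map quasi-isomorphically to $\mathcal P_K$, compatibly with (4).

By base change (G3),
$$e_\bullet^*\,m_{\beta_1}(a,b)=r_{2!}\,r_1^*\,\kappa_\bullet^{-1}(a_1b_2).$$
The map $r_{2!}$ is natural in the coefficient complex on the second factor. It therefore commutes with $\kappa_\bullet$, with multiplication by $c_3$, and with $\kappa_0^{-1}$. The composition rule in (G3) now gives
$$m_{\beta_2}\big(m_{\beta_1}(a,b),c\big)=(e_0)_!^{\Delta^!(z_1\times z_2)}\ \kappa_0^{-1}(a_1b_2c_3).$$
If $\beta_1$ or $\beta_2$ is zero, the same formula holds by the second property in section 4.1 and the projection formula.

The argument of the Gysin map is pulled back along $\mathrm{gl}$. Sum over $\beta_1+\beta_2=\beta$, and use (G2) and (3). The coefficient of $q^\beta$ in $(a\star b)\star c$ is then
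$$(e_0)^{w}_!\ \kappa_0^{-1}(a_1b_2c_3),\qquad w=p^*[\mathrm{pt}]\cap[\mathcal N_{\{0,1,2,3\},\beta}].$$
The boundary point $(23|10)$ gives the same expression for $a\star(b\star c)$. This proves part 1.

### 4.3 The trace

Suppose that $\mathcal A$ is generalized Calabi–Yau. The square of the closed pure spinor is an $\mathcal A$-invariant isomorphism $\nu:\det\mathcal A^*\to\det T^*$ [15, 21]. Define $\epsilon:\wedge^k\mathcal A^*\to\Omega^k_X$ by
$$\epsilon(\gamma)\wedge\psi=\nu(\gamma\wedge\rho^*\psi),\qquad\psi\in\Omega^{n-k}_X. \tag{6}$$
Invariance of $\nu$ is the identity $\epsilon\, d_{\mathcal A}=d\,\epsilon$ in degree $n-1$ [20]. Applying it to $\gamma\wedge\rho^*\psi$ gives the same identity in every degree. So $\epsilon$ is a map of complexes $\mathcal P\to\Omega_X^\bullet\simeq\mathbb C$. Put
$$\mathrm{Tr}(a)=\int_X\epsilon(a).$$

The pairing $\mathrm{Tr}(ab)$ is nondegenerate. Indeed, Serre duality makes it perfect on the page $H^q(X,\wedge^p\mathcal A^*)$ of the spectral sequence for $\mathcal H$. The differentials are adjoint up to sign, so it stays perfect on all later pages.

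We next show that the trace does not depend on which marking is the output. Pulling back $\nu$ along $v_i$ gives an invariant isomorphism $\nu_i:\det\mathcal A_I^*\to\det T^*\mathcal G_I$. It is characterized by
$$\nu_i\big(v_i^*\gamma\wedge\rho_I^*\psi\big)=v_i^*\nu(\gamma)\wedge\psi , \tag{7}$$
where $\gamma\in\det\mathcal A^*$, the form $\psi$ has degree $n(|I|-1)$, and $\rho_I$ is the anchor of $\mathcal A_I$.

At a unit, take for $\psi$ the top exterior product of the conormal space of the units. The maps $v_i$ agree on the units, so the right side of (7) is independent of $i$. The projections $\mathcal A_I\to\mathcal A$ agree on the diagonal, and $\rho_I^*\psi$ is the top exterior product of its annihilator. So the argument on the left side is nonzero and independent of $i$. Hence the $\nu_i$ agree on the units.

The ratio of two invariant sections is constant along orbits. Every orbit meets the units, since the source fibres are connected. So all the $\nu_i$ coincide.

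Formula (6) for $\mathcal A_I$ therefore defines a single morphism $\epsilon_I:\mathcal P_I\to\mathbb C$ in the derived category. The local product description gives $\epsilon_I\kappa_i=e_i^{-1}\epsilon$ for every $i$. By (G1),
$$\mathrm{Tr}\big((a\star b)\,c\big)=\sum_\beta q^\beta\int_{[\mathcal N_{\{0,1,2\},\beta}]}\epsilon_I(a_1b_2c_0). \tag{8}$$

The right side is graded symmetric in $a,b,c$. Taking $c=1$ and using the unit property gives $\mathrm{Tr}(a\star b)=\mathrm{Tr}(ab)$. So $(\mathcal H\otimes\Lambda,\star,\mathrm{Tr})$ is a graded commutative Frobenius algebra. This proves part 2.

Such an algebra defines a two dimensional topological quantum field theory, with amplitudes on all surfaces obtained by sewing [25]. Its three-point function is (8).

### 4.4 $b$-transformations

Suppose $W=X$. Let $B$ be a holomorphic two-form on $X$, and put $\mathcal A_\tau=e^{\tau B}\mathcal A$ for $\tau\in\mathbb C$. These Dirac structures have different instantons, but they are the same Lie algebroid. So they share $\mathcal G$, $\mathcal P$ and $\eta$, while
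$$\alpha_\tau=\alpha+\tau\,\iota_{df}B .$$

Let $U$ be the union over $\tau$ of the neighbourhoods in Lemma 1. Step 3 applies to any skew form on $\mathcal A$, in particular to $\varpi$ and $\rho^*B$ separately. So we may choose $U$ such that the $\alpha_\tau$ define one cosection on $U\times\mathbb C$. Its zero locus $\mathcal J$ is the family of instanton loci, which is proper over $\mathbb C$.

By (V2), the virtual classes at $\tau=0$ and $\tau=1$ are fibres of one class on $\mathcal J$. They are therefore homologous in the part of $\mathcal J$ lying over a closed disc. Holonomy is continuous there, by the argument of section 3.1. Now (G2) shows that (5) is the same for $\mathcal A_0$ and $\mathcal A_1$. This proves part 3.

## 5 Reductions to Complex Geometry and Symplectic Geometry, and Type Change

### 5.1 Complex geometry

If $\mathcal A$ is the graph of a holomorphic Poisson structure, every instanton is constant, and $\star$ is the classical product. For $\mathcal A=T^*$ we obtain
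$$\mathcal H=\bigoplus_{p,q}H^q(X,\wedge^pT)$$
with the wedge product. If $X$ has a holomorphic volume form $\Omega$, then $\mathrm{Tr}(a)=\pm\int_X\Omega\wedge\iota_a\Omega$. So (8) is the Yukawa coupling of the $B$ model.

### 5.2 Symplectic geometry

If $\mathcal A=T$, every stable map is an instanton and $\sigma=0$. The complex $\mathcal P$ resolves $\mathbb C$, and each $\kappa_i$ is the identity on constants. Then (5) becomes
$$m_\beta(a,b)=e_{0*}\big(e_1^*a\cdot e_2^*b\cap[\mathcal M_{\{0,1,2\},\beta}]^{\mathrm{vir}}\big).$$
This is the small quantum product, and $\mathrm{Tr}=\int_X$. Together with section 5.1 this proves part 4.

### 5.3 Type change

Let $(Y,\mathcal A_Y)$ be a projective Dirac manifold of dimension $n$ without nonconstant genus zero instantons. Let $S\subset Y$ be a connected submanifold of codimension two that contains no rational curve. Assume that $TS+\rho\mathcal A_Y=TY$ along $S$, and that $\mathcal A_Y$ is integrable near $S$.

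Let $g:X\to Y$ be the blow-up of $S$. Write $j:D\to X$ for the exceptional divisor, $r:D\to S$ for its projection, and $\ell$ for the class of a fibre. The map $g$ is transversal to $\mathcal A_Y$, so
$$\mathcal A=\{v+g^*\xi:\ g_*v+\xi\in\mathcal A_Y\}$$
is a Dirac structure. It is integrable near $D$. By the local splitting theorem for Lie algebroids [23], $g^{-1}\mathcal P_Y\to\mathcal P$ is a quasi-isomorphism. So the Gysin maps $j_*$ and $r_*$ are defined with coefficients pulled back from $\mathcal P_Y$.

We claim that, with $q=q^\ell$,
$$a\star b=ab+q\;j_*r^*\big(r_*j^*a\cdot r_*j^*b\big). \tag{9}$$

A nonconstant component of an instanton that is not contained in $D$ would project to an instanton of $Y$. A rational curve in $D$ is a fibre of $r$. Conversely, fibres of $r$ are instantons. So the nonconstant instantons are exactly the stable maps of the classes $k\ell$, $k\geq1$, and their localized class is the usual virtual class.

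Their holonomies project to units of the groupoid of $\mathcal A_Y$. So the maps (4) agree on coefficients pulled back from $Y$. By (G2), we may push the virtual class to $D\times_SD\times_SD$, which has dimension $n+1$. The virtual dimension is $n+k$, so the image vanishes for $k>1$. For $k=1$ the moduli space is unobstructed and birational to $D\times_SD\times_SD$. This proves (9).

The correction is not trivial. The class $\delta=j_*1$ satisfies $r_*j^*\delta=-1$, so $\delta\neq0$. By (9),
$$\delta^{\star k}=q^{k-1}\delta+(\text{classes of degree greater than }2).$$
Thus $\delta$ is nilpotent classically, but not in the quantum ring.

**Example 1.** Take $Y=\mathbb P^2$, with a Poisson structure vanishing on a cubic, and let $S$ be a point off the cubic. The structure on $X$ has types $0$ and $2$, and $\delta\star\delta=\delta^2+q\delta$.

**Example 2.** Let $E$ be an elliptic curve with one-form $dz$, and let $A$ be an abelian threefold. Choose a smooth, sufficiently ample hypersurface $Y\subset E\times A$ containing $S=E\times\{0\}$. It has no rational curves.

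The zeros of $dz|_Y$ form a fibre of the Gauss map $Y\to\mathbb P^3$. This map is finite and surjective, so they form a nonempty finite set. Choose a holomorphic three-form $\phi_3$ on $Y$ that is nonzero on this set.

Every nonzero odd spinor in dimension three is pure. So $dz+\phi_3$ defines a generalized Calabi–Yau structure $\mathcal A_Y$, of types $1$ and $3$. On a suitable tubular neighbourhood of $S$ its leaves are balls, so it is integrable there [18].

The spinor $g^*(dz+\phi_3)$ vanishes nowhere, so $X$ is generalized Calabi–Yau as well. We obtain a topological quantum field theory with a type-changing target and nonzero instanton corrections. The Dirac structure induced on $S$ is $T^*S$. So the product inside the bracket in (9) is the $B$ model product of the elliptic curve $E$.

## 6 Conclusions and Discussion

We have defined an associative instanton deformation of the ring of observables for the structures (1), under the assumption (Int). For generalized Calabi–Yau targets it is a topological quantum field theory. It equals the $A$ model and the $B$ model in the two extreme cases, and it has nonzero corrections on targets with type change.

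The scope is narrower than that of the classical actions, which exist on every generalized complex manifold. We need a projective presentation (1), and we need (Int). We have not proved independence of the presentation beyond part 3 of the theorem. The product is defined by virtual classes on the instanton locus, and we do not claim to derive it from a path integral.

It is natural to ask what happens when (Int) fails. The symplectic area of an instanton can then vary from leaf to leaf. We expect instantons to correct the differential as well as the product in that case.

## Appendix A. Generalized Complex Structures from Dirac Structures

Our convention is $e^F(v+\xi)=v+\xi+\iota_vF$. The use of holomorphic Dirac structures in generalized Kähler geometry is due to Gualtieri [16].

**Every $\mathcal A$ occurs.** Let $F=i\omega$ with $\omega$ Kähler. Then (1) is a Dirac structure, and we must show that $L\cap\bar L=0$. Let $v+\xi\in L$ be real. Then
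$$v+\xi-i\iota_v\omega\in T^{0,1}\oplus\mathcal A .$$
This gives $\xi^{0,1}=i(\iota_v\omega)^{0,1}$, and by conjugation $\xi^{1,0}=-i(\iota_v\omega)^{1,0}$. Hence $v^{1,0}-2i(\iota_v\omega)^{1,0}\in\mathcal A$. Isotropy gives $\omega(v^{0,1},v^{1,0})=0$, so $v=0$ and $\xi=0$.

**Generalized Kähler targets.** Suppose $(X,J_+)$ is projective, and let $L$ belong to either of the two generalized complex structures. By [16], $e^{-i\omega_+}L$ contains $T^{0,1}$, and it is involutive for a closed twist proportional to $\partial\omega_+$. By the $\partial\bar\partial$-lemma this twist is $d(\partial\gamma)$ for a $(1,0)$-form $\gamma$.

A transformation by $\pm\partial\gamma$ removes the twist and fixes $T^{0,1}$. An untwisted Dirac structure containing $T^{0,1}$ has the form $T^{0,1}\oplus\mathcal A$. Brackets with $T^{0,1}$ show that $\mathcal A$ is holomorphic. So $L$ has the form (1).

**The instanton equations.** Take $F=i\omega$, and let $G$ be the Kähler metric. Then $e^{i\omega}v=v+Gv$ for $v\in T^{0,1}$, and $e^{i\omega}v=v-Gv$ for $v\in T$. So $L=\ell_+\oplus\ell_-$, where $\ell_\pm$ lies in the graph of $\pm G$ and $\ell_+=e^{i\omega}T^{0,1}$.

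Up to the orientation of the worldsheet, the equations of [6] require $\partial_{\bar z}f$ to lie in the tangent projection of $\ell_+$, and $\partial_zf$ in that of $\ell_-$. The first says that $f$ is holomorphic. The second then says that $e^{i\omega}\partial_zf\in L$, which is (2).

## Appendix B. Localized Virtual Classes and Gysin Maps

### B-1. Localized virtual classes

Let $M$ be a Deligne–Mumford stack with a perfect obstruction theory. Let $\sigma$ be a cosection of its obstruction sheaf, with zero locus $M(\sigma)$.

**(V1)** There is a class $[M]_{\mathrm{loc}}\in A_*(M(\sigma))_{\mathbb Q}$ that pushes forward to $[M]^{\mathrm{vir}}$. It depends only on a neighbourhood of $M(\sigma)$ [9, Theorem 1.1].

**(V2)** Let $u:M'\to M$ have a relative perfect obstruction theory compatible with those of $M$ and $M'$. Give $M'$ the induced cosection. Then $u^![M]_{\mathrm{loc}}=[M']_{\mathrm{loc}}$ [10, Theorem 2.6].

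**(V3)** For stable map spaces with compact zero loci, and for the cosection $\sigma_1+\sigma_2$,
$$[M_1\times M_2]_{\mathrm{loc}}=[M_1]_{\mathrm{loc}}\times[M_2]_{\mathrm{loc}}\quad\text{in homology.}$$

To see (V3), use the analytic description in [9, Appendix]. The class is the intersection of the normal cone, inside an obstruction bundle, with the graph of a smooth section on which $\sigma$ is positive away from $M(\sigma)$. We may take this section to be the Hermitian adjoint $\sigma^\dagger$. The cone of a product is the product of the cones, and $(\sigma_1+\sigma_2)^\dagger=(\sigma_1^\dagger,\sigma_2^\dagger)$.

### B-2. Gysin maps with coefficients

Let $e:Z\to X$ be a map from a compact triangulable space, and let $z\in H_{2d}(Z,\mathbb C)$. By Verdier duality, $z$ is a morphism
$$Re_*\mathbb C_Z\to\mathbb C_X[2n-2d].$$
Tensor it with a bounded complex $\mathcal S$ of sheaves of vector spaces. The projection formula for proper maps gives
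$$e^z_!:\mathbb H^k(Z,e^{-1}\mathcal S)\to\mathbb H^{k+2n-2d}(X,\mathcal S).$$
Proper base change and the product of bivariant classes [24] give the following rules.

**(G1)** The map $e^z_!$ is natural in $\mathcal S$ and satisfies the projection formula. For $\mathcal S=\mathbb C$ we have $\int_Xe^z_!\gamma=\int_z\gamma$.

**(G2)** For $u:Z'\to Z$ we have $(eu)^{z'}_!\,u^*=e^{u_*z'}_!$.

**(G3)** Let $e:Z_1\to X$ and $e',e'':Z_2\to X$ be maps, and let $z_1,z_2$ be homology classes on $Z_1,Z_2$. Form $Z_1\times_XZ_2$ using $e$ and $e'$, with projections $r_1,r_2$. Pulling back the morphism $z_1$ along $e'$ gives a Gysin map $r_{2!}$. It is defined for every bounded complex on $Z_2$, is natural in that complex, and satisfies the projection formula. Moreover,
$$e'^*\,e^{z_1}_!=r_{2!}\,r_1^*,\qquad (e'')^{z_2}_!\,r_{2!}=(e''r_2)_!^{\Delta^!(z_1\times z_2)} .$$

## References

[1] R. Zucchini, *A sigma model field theoretic realization of Hitchin's generalized complex geometry*, hep-th/0409181.

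[2] N. Ikeda and T. Tokunaga, *An alternative topological field theory of generalized complex geometry*, arXiv:0704.1015.

[3] V. Pestun, *Topological strings in generalized complex space*, hep-th/0603145.

[4] A. S. Cattaneo, J. Qiu and M. Zabzine, *2D and 3D topological field theories for generalized complex geometry*, arXiv:0911.0993.

[5] A. Kapustin, *Topological strings on noncommutative manifolds*, hep-th/0310057.

[6] A. Kapustin and Y. Li, *Topological sigma-models with H-flux and twisted generalized complex manifolds*, hep-th/0407249.

[7] C. M. Hull, U. Lindström, L. Melo dos Santos, R. von Unge and M. Zabzine, *Topological sigma models with H-flux*, arXiv:0803.1995.

[8] J. Lee and T. H. Parker, *A structure theorem for the Gromov–Witten invariants of Kähler surfaces*, J. Differential Geom. 77 (2007).

[9] Y.-H. Kiem and J. Li, *Localizing virtual cycles by cosections*, arXiv:1007.3085.

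[10] H.-L. Chang, Y.-H. Kiem and J. Li, *Torus localization and wall crossing for cosection localized virtual cycles*, arXiv:1502.00078.

[11] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).

[12] A. Astashkevich and V. Sadov, *Quantum cohomology of partial flag manifolds*, Commun. Math. Phys. 170 (1995).

[13] D. Alboresi, *Holomorphic curves in log-symplectic manifolds*, arXiv:1711.10978.

[14] B. Toën and G. Vezzosi, *Foliations and stable maps*, arXiv:2202.09174.

[15] M. Gualtieri, *Generalized complex geometry*, Ann. of Math. 174 (2011).

[16] M. Gualtieri, *Generalized Kähler geometry*, Commun. Math. Phys. 331 (2014).

[17] C. Laurent-Gengoux, M. Stiénon and P. Xu, *Integration of holomorphic Lie algebroids*, Math. Ann. 345 (2009).

[18] M. Crainic and R. L. Fernandes, *Integrability of Lie brackets*, Ann. of Math. 157 (2003).

[19] C. Debord, *Holonomy groupoids of singular foliations*, J. Differential Geom. 58 (2001).

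[20] S. Evens, J.-H. Lu and A. Weinstein, *Transverse measures, the modular class and a cohomology pairing for Lie algebroids*, Quart. J. Math. 50 (1999).

[21] Z. Chen and M. Stiénon, *Dirac generating operators and Manin triples*, J. London Math. Soc. 79 (2009).

[22] K. Costello, *Higher genus Gromov–Witten invariants as genus zero invariants of symmetric products*, Ann. of Math. 164 (2006).

[23] H. Bursztyn, H. Lima and E. Meinrenken, *Splitting theorems for Poisson and related structures*, J. Reine Angew. Math. 754 (2019).

[24] W. Fulton and R. MacPherson, *Categorical framework for the study of singular spaces*, Mem. Amer. Math. Soc. 243 (1981); M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, chapters II–III; W. Fulton, *Intersection Theory*, chapter 19.

[25] L. Abrams, *Two-dimensional topological quantum field theories and Frobenius algebras*, J. Knot Theory Ramifications 5 (1996).
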